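# Sharp limits on the enhancement of stochastic resonance by selective coupling in a long bistable medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field-dependent ("selective") diffusivity has been predicted to enhance stochastic resonance by several decibels. We determine how large this effect can be in a long piecewise-linear bistable medium with weak additive noise. Let $H$ be the ratio of the largest to the smallest allowed diffusivity. The optimal signal-to-noise ratio exceeds that of the best homogeneous coupling by a factor of order $H^{7/3}$ if the signal modulates the reaction threshold alone, and $H^{7/6}$ if it shifts the diffusivity profile as well, in both cases up to logarithms. The upper bounds hold for every profile, and a single profile with two conducting bands attains both exponents.

---

In *stochastic resonance* (SR), noise of a suitable strength helps a nonlinear system to follow a weak periodic signal [1]. The usual measure of the effect is the output signal-to-noise ratio (SNR), and a recurring question is how far the design of the system can raise it.

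In *extended* systems the natural design parameter is the coupling. Its constructive role was found in simulations of arrays [2] and then analyzed in continuous media [3]. Von Haeften, Deza and Wio [4] let the diffusivity jump from $D_0$ to $D_0(1+h)$ at the reaction threshold. For small $h>0$ they predicted a gain of several dB, larger than that of a homogeneous increase. The effect was reviewed in Ref. [5] and seen in simulations of a FitzHugh–Nagumo array [6]. Field-dependent diffusivities have also been studied with a multiplicative noise that yields an exact potential [7].

These works treat particular profiles, and to our knowledge none determines how large the enhancement can be. The difficulty is that, with additive noise, a field-dependent diffusivity breaks detailed balance. Recent nonequilibrium nucleation theories [8] describe large droplets through the motion of their fronts. In one dimension, however, the nucleation barrier is the cost of *creating* the fronts. In this letter we bound that cost from both sides and so optimize over all profiles.

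We use the model of Ref. [4] with a general diffusivity,

$$
\partial_t\phi=\partial_x^2u+f(\phi)+\xi,\qquad u=K(\phi)=\int_0^\phi D(s)\,ds,\qquad f=-\phi+\theta(\phi-\phi_c). \tag{1}
$$

Here $|x|\le L$, $\phi(\pm L)=0$, $\theta$ is the step function with $\theta(0)=0$, and $\langle\xi(x,t)\xi(x',t')\rangle=2\gamma\,\delta(x-x')\delta(t-t')$. A *coupling* is any piecewise continuous function with $D_-\le D(\phi)\le D_+$, and $H=D_+/D_-$. Rescaling $x$ and $\gamma$, we set

$$D_+=1,\qquad D_-=r^2,\qquad r=H^{-1/2}.$$

A front between the cold phase $\phi=0$ and the hot phase $\phi=1$ is driven by the force $\epsilon=\int_0^1Df\,d\phi$. This force vanishes at a unique Maxwell threshold $\phi_c=\phi_M$. There the front is static, and its flux $J=|u_x|$ obeys

$$
\tfrac12J(\phi)^2=-\int_0^\phi Df\,ds,\qquad \max_{[0,1]}J=J(\phi_M)\equiv J_M\ge r\max(\phi_M,1-\phi_M)\ge r/2. \tag{2}
$$

We shall need the integrals

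$$
M=\int_0^1J\,d\phi\le J_M,\qquad N=\int_0^1JD\,d\phi .
$$

The signal is $\phi_c(t)=\phi_c^*+\delta\phi_c\cos\Omega t$, and it can act in two ways. In case A the profile $D(\phi)$ is a fixed property of the material. In case B the profile moves rigidly with the threshold, as in Ref. [4], so that it is $D(\phi-\phi_c+\phi_M)$. To first order, for $\phi_c<\phi_M$,

$$
\epsilon_A=D(\phi_M^-)\,(\phi_M-\phi_c),\qquad \epsilon_B=K(1)\,(\phi_M-\phi_c). \tag{3}
$$

A uniform additive signal gives the same force per unit amplitude as case B.

At weak noise the transition rates have the Kramers-like form $k\asymp e^{-V/\gamma}$. The barrier $V$ is the least value, over transition paths, of the Freidlin–Wentzell action [9]

$$
S=\frac14\iint\eta^2\,dx\,dt,\qquad \eta=\phi_t-g,\qquad g=u_{xx}+f(\phi).
$$

At $\phi_c=\phi_M$ the Lyapunov functional of Ref. [4] is ${\cal F}=\frac12\int[u_x^2+J(\phi)^2]\,dx$. Along any path it satisfies

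$$
\dot{\cal F}=-\int D\,g\,(g+\eta)\,dx\le\frac14\int D\eta^2dx\le\dot S. \tag{4}
$$

We do not use the activation functional $\int[\frac12D\phi_x^2-\int_0^\phi f]\,dx$ of Ref. [4]. On a wide droplet at $\phi_M$ it behaves as $\phi_M-\frac12$ times the width. For $h<0$ this is negative, so it cannot be a minimal action.

Now let $L$ be large and $\phi_M-\phi_c=O(1/L)$. The two attractors are $\phi=0$ and a hot pattern of width $2L-O(\ln L)$. To leave the hot pattern, fronts must be driven backwards over this total distance, and nucleating further fronts only adds to the cost.

Slow front motion follows from the usual projection on the adjoint translation mode [8,10], which here is $u_x$. Multiply Eq. (1) by $-u_x$ and integrate across a front at $x=a(t)$ with the hot phase on its left. The diffusive term drops out, and to leading order in the speed

$$M\dot a=\epsilon+\zeta,\qquad \langle\zeta(t)\zeta(t')\rangle=2\gamma N\delta(t-t').$$

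The action $\int(M\dot a-\epsilon)^2dt/4N$ is least for $M\dot a=-\epsilon$, where it equals $M\epsilon/N$ per unit distance. The barrier out of the hot pattern is therefore

$$
V_\downarrow=2L\kappa\,(\phi_M-\phi_c)+o(1),\qquad \kappa_A=D(\phi_M^-)\frac MN,\qquad \kappa_B=K(1)\frac MN. \tag{5}
$$

The critical droplet is only $O(\ln L)$ wide, so the opposite barrier is $V_\uparrow=W+o(1)$ throughout this range of $\phi_c$. Here $W$ is the infimum of $S$, on the whole line and at $\phi_c=\phi_M$, over paths that start from $\phi=0$ and produce an arbitrarily wide hot droplet.

We choose $\phi_c^*$ so that both rates have the same value $k$. The two-state theory [11] then gives the SNR

$$R\propto(\Lambda/\gamma)^2k,\qquad \Lambda=\delta\phi_c\,\partial_{\phi_c}(V_\uparrow-V_\downarrow)\simeq2L\kappa\,\delta\phi_c.$$

Each medium is operated at its own resonance, $k=\Omega/\pi$. As $\Omega\to0$ this means $\gamma\simeq W/\ln(1/\Omega)$, so that

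$$R\propto(\Lambda/W)^2\,\Omega\ln^2\Omega,$$

with a constant independent of the coupling. The factor $(\Lambda/W)^2$ also appears in the peak SNR of Ref. [4], but here the rate prefactor has dropped out.

For constant $D$ we have $\phi_M=\frac12$, $N=D^{3/2}/4$ and $\kappa_A=\kappa_B=1$. Equation (4) gives $S\ge{\cal F}/D$, with equality along time-reversed relaxation. A wide droplet has ${\cal F}\ge\int J|u_x|\,dx\to2N$, with equality for two static fronts. Hence $W=\sqrt D/2$, and the best homogeneous coupling is $D=r^2$. The SNR gain over it is

$$
G_{A,B}=\left(\frac{r\,\kappa_{A,B}}{2W}\right)^2. \tag{6}
$$

Equation (6) rests on three standard asymptotic reductions: the Kramers-like rates, the two-state description and the front projection. It refers to the limit $\Omega\to0$ followed by $L\to\infty$. No further approximation enters the following results, in which $c$ and $C$ are positive absolute constants.

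**(i)** *Every coupling satisfies*

$$G_A\le1.3\times10^4\,H^{7/3},\qquad G_B\le10^3\,H^{7/6},\qquad W\ge r^2/8.$$

**(ii)** *For all large $H$, one coupling with two conducting bands satisfies*

$$G_A\ge\frac{c\,H^{7/3}}{(\ln H)^{2/3}},\qquad G_B\ge\frac{c\,H^{7/6}}{(\ln H)^{1/3}},\qquad W\le Cr^2.$$

**(iii)** *For every $H>1$, a single narrow band gives $G_A\ge H^2-o(1)$ as its width tends to zero.*

**(iv)** *The step of Ref. [4] with $h>0$ has $G_B<1.72$, however large $h$ is.*

To prove (i) we derive two lower bounds on $W$. Write $\|\cdot\|$ for the $L^2$ norm in $x$, and follow a path until $\max\phi$ first reaches $\phi_M$. Up to that time $f=-\phi$, so

$$\frac{d}{dt}\frac{\|\phi\|^2}{2}\le\int(\eta\phi-\phi^2)\,dx\le\dot S.$$

Thus $\|\phi\|^2\le2S$, while Eq. (4) gives $\|u_x\|^2\le2S$. Below the threshold $J\,dJ=\phi\,du$, and the profile rises to $\phi_M$ and falls back. Therefore $J_M^2\le\int|\phi u_x|\,dx\le2S$, and

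$$
W\ge J_M^2/2\ge r^2/8. \tag{7}
$$

The second bound shows that a small $N$, which raises $\kappa$, must be paid for with a large barrier. Put $s_0=J_M^3/6N$. For $0\le\phi\le\phi_M$,

$$\tfrac13J(\phi)^3=\int_0^\phi sJD\,ds\le\phi N.$$

Taking $\phi=\phi_M$ gives $s_0\le\phi_M/2$. Taking $\phi=s_0$ then gives $J(s_0)^3\le J_M^3/2$. Define

$$
p(\phi)=\phi+\frac{s_0}{N}\,\theta(\phi-s_0)\int_{s_0}^{\min(\phi,\phi_M)}JD\,ds,\qquad P=\int dx\int_0^{\phi}p(s)\,ds\ge\tfrac12\|\phi\|^2 .
$$

We have $p=\phi$ below $s_0$ and $\phi\le p\le\phi+s_0$ above it. Hence $p^2\le2p\phi$ and $p\eta\le p\phi+\eta^2/2$. Multiplying $\phi_t=g+\eta$ by $p$ and integrating by parts, we get

$$
\dot P\le2\dot S-\frac{s_0}{N}\int_{s_0<\phi<\phi_M}Ju_x^2\,dx+\int_{\phi>\phi_M}p\,dx. \tag{8}
$$

If $\phi\le\phi_M$ everywhere, the last term vanishes. Otherwise it is at most $3\|\phi\|^2/4s_0$, since $p\le3\phi/2$ there and $\phi_M\ge2s_0$. In that case the profile also crosses the interval $(s_0,\phi_M)$ twice, and the Cauchy–Schwarz inequality gives

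$$
\|\phi\|\left(\int_{s_0<\phi<\phi_M}Ju_x^2\,dx\right)^{1/2}\ge2\int_{J(s_0)}^{J_M}J^{3/2}dJ\ge\tfrac45\left(1-2^{-5/6}\right)J_M^{5/2}\ge\tfrac13J_M^{5/2}.
$$

In both cases Eq. (8) yields $\dot P\le2\dot S$ as long as $\|\phi\|^2\le n_*\equiv s_0J_M^{5/2}/(3N^{1/2})$. Any path producing an arbitrarily wide droplet must reach $\|\phi\|^2=n_*$. At the first such time $S\ge P/2\ge n_*/4$, so

$$
W\ge\frac{J_M^{11/2}}{72\,N^{3/2}}. \tag{9}
$$

Geometric means of Eqs. (7) and (9), with weights $(\frac13,\frac23)$ and $(\frac23,\frac13)$, give

$$
NW\ge J_M^{13/3}/22,\qquad N^{1/2}W\ge J_M^{19/6}/7 .
$$

Since $D\le1$, we have $\kappa_A\le J_M/N$. The same fact and Eq. (2) give $J\ge u$ on the cold side of the front and $J\ge K(1)-u$ on the hot side. Thus $N=\int J\,du\ge K(1)^2/4$, and $\kappa_B\le2J_M/N^{1/2}$. Equation (6) now gives

$$
G_A\le\left(11\,r\,J_M^{-10/3}\right)^2,\qquad G_B\le\left(7\,r\,J_M^{-13/6}\right)^2 .
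$$

With $J_M\ge r/2$, this proves (i).

Upper bounds on $W$ require explicit paths. We use the comparison principle, in the spirit of Ref. [12]. Because $\theta$ is nondecreasing, a trial function with residual at most $\eta$ lies below a solution driven by $\eta$. Only the positive part of the residual therefore has to be paid for, and the trial function may be lowered at any instant at no cost. The following statement says when a barely ignited droplet survives almost for free.

*Suppose that $D=r^2$ for $\phi>\phi_M$. Let $\psi_0(z)\ge0$, $z\ge0$, be nonincreasing and compactly supported, with $\psi_0(0)=\phi_M$ and $\partial_z^2K(\psi_0)\ge\psi_0$. Let $j_0=-\partial_zK(\psi_0)|_{z=0}$ and $0<m_0<m_\infty\equiv1-\phi_M$. Put*

$$
\rho=\frac{j_0\,[1+\ln(1/m_0)]}{m_\infty}+8r,\qquad \nu=e^{\,1-(b-\rho)/r},\qquad\text{where } b\ge\rho+r .
$$

*If $\phi\ge\phi_M+m_0$ for $|x|\le b$ and $\phi\ge\psi_0(|x|-b)$ elsewhere, then an arbitrarily wide droplet can be produced with a further action*

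$$
S\le\nu\left(j_0/2+2j_0^2/r\right). \tag{10}
$$

For the proof, let $\psi(z,t)$ solve $\psi_t=\partial_z^2K(\psi)-\psi$ on $z>0$, with $\psi(0,t)=\phi_M$ and initial value $\psi_0$. As $\psi_0$ is a stationary subsolution, $\psi$ increases in time and stays below the cold tail of the static front. That tail has flux $J_M=rm_\infty$ at $z=0$, and its integral is also $J_M$.

It follows that $K(\psi)$ is convex and nonincreasing in $z$. The boundary flux $j(t)$ is nonincreasing, with $J_M\le j\le j_0$. The balance $j=\frac d{dt}\int\psi\,dz+\int\psi\,dz$ gives

$$
\int_0^\infty(j-J_M)\,dt\le J_M. \tag{11}
$$

Let $\dot m=m_\infty-m$ with $m(0)=m_0$, and put $\delta=r^2m/j$. Then $\delta$ is nondecreasing and $\delta\le r$. With $a(0)=b$, take the trial function

$$
\phi=\begin{cases}\phi_M+m\left(1-e^{-(a-|x|)/\delta}\right),&|x|\le a(t),\\[2pt] \psi(|x|-a,t),&|x|>a(t).\end{cases}
$$

Both $\phi$ and $u_x$ are continuous at $|x|=a$. Outside, the residual is at most $\dot a|\phi_x|$. Inside, direct substitution with $\dot m,\dot\delta\ge0$ shows that for $x\ne0$ it is at most $(\dot a+q)|\phi_x|$, where $q=r^2/\delta-\delta\ge0$. We choose

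$$\dot a=-q+v,\qquad v=\frac{r\nu}{1+\nu t},$$

so that the residual is at most $v|\phi_x|$ in both regions.

The retreat $\int q\,dt$ is finite. For $t\le1$ we use $q\le j_0/m$ together with $1/m=(1+\dot m/m)/m_\infty$. For $t\ge1$ we use $q\le2(j-rm)/m$, the bound $m\ge m_\infty/2$, Eq. (11) and $\int(m_\infty-m)\,dt\le m_\infty$. These two estimates give the two terms of $\rho$, so $\int_0^\infty q\,dt\le\rho$. Consequently

$$a\ge b-\rho+r\ln(1+\nu t)\to\infty,\qquad e^{1-a/r}\le v/r .$$

To remove the corner at $x=0$, replace $|x|$ by $(x^2+r^2)/2r$ on $|x|<r$. This adds at most $(j_0/r)e^{1-a/r}$ to the residual, which is then at most $2j_0v/r^2$ on that interval. Elsewhere $|\phi_x|\le j_0/r^2$ and the total variation of $\phi$ is at most 2, so $\int\phi_x^2dx\le2j_0/r^2$. Since $\int v^2dt=r^2\nu$, Eq. (10) follows.

We can now prove (ii). Let $r$ be small and $\lambda=\ln(1/r)$, and choose

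$$
D(\phi)=\begin{cases}1,&\phi<\sigma\ \text{ or }\ \phi_M-w<\phi<\phi_M,\\ r^2,&\text{otherwise,}\end{cases}\qquad \phi_M=r^{2/3}\lambda^{-1/3},\quad\sigma=r^{7/6}\lambda^{1/6}. \tag{12}
$$

The width $w$ is fixed by requiring $\phi_M$ to be the Maxwell threshold:

$$r^2\phi_M^2+(1-r^2)\left[\sigma^2+w(2\phi_M-w)\right]=r^2(1-\phi_M)^2 .$$

This gives $w\simeq\frac12r^{4/3}\lambda^{1/3}$, so $w\ll\sigma\ll\phi_M$. For large $L$ the operating point $\phi_c^*=\phi_M-W/(2L\kappa)$ lies inside the upper band in case A. We have

$$M\ge\tfrac12r(1-\phi_M)^2,\qquad N\le\tfrac12\sigma^2+J_M(w+r^2)=O(r^{7/3}\lambda^{1/3}),\qquad K(1)\ge\sigma,$$

and therefore

$$
\kappa_A\ge c\,r^{-4/3}\lambda^{-1/3},\qquad\kappa_B\ge c\,r^{-1/6}\lambda^{-1/6}. \tag{13}
$$

It remains to show that $W=O(r^2)$. Put $b=5\sqrt{w\lambda}$ and $m_0=r^4$. Then $b\gg r$, and $\sigma^2$, $\phi_M^2b$ and $w^2/b$ are all $O(r^2)$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to 1 on $[-2,2]$ and zero outside $[-4,4]$. We prepare the droplet in three steps, each linear in time.

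1. During unit time, raise $\phi$ from 0 to $\sigma\chi(x)$. Only $D=1$ is involved, and the action is $O(\sigma^2)$.

2. During unit time, add $(\phi_M-w-\sigma)\chi(x/2b)$ to $\phi$. Within this bump $D=r^2$, so the residual there is $O(\phi_M)(1+r^2/b^2)$. The action is $O(\phi_M^2b+\sigma^2)$.

3. During a time $b^2$, add $(w+r^2m_0)\chi(x/b)$ to $u$. The new part of $u_{xx}$, and $\phi_t$ inside the band, are $O(w/b^2)$ on a space-time area $8b^3$. They cost $O(w^2/b)$. Above the band, $\iint\phi_t^2\le\sup\phi_t\iint\phi_t=O(wm_0/br^2)=o(r^2)$. The remaining terms cost $O(b^2)(\phi_M^2b+\sigma^2)$.

At a total cost $O(r^2)$, we have reached a nonnegative profile with $\phi=\phi_M+m_0$ on $|x|\le2b$ and $\phi\ge\sigma$ on $|x|\le2$. It meets the conditions for Eq. (10) with

$$
K(\psi_0)=\Delta\,(1-z/b)_+^2+\sigma\,(1-z)_+^2,\qquad\Delta=K(\phi_M)-\sigma\simeq w .
$$

Indeed, for $z<b$ the second derivative is at least $2\Delta/b^2\simeq2/(25\lambda)$, which exceeds $\phi_M$. For $b<z<1$ it equals $2\sigma$, while $\psi_0\le\sigma$. Furthermore $j_0\simeq2w/b$, so $\rho\simeq4\lambda j_0\simeq8b/25$, which is less than $b/2$.

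Since $b/r\ge r^{-1/3}$, the remaining action in Eq. (10) is smaller than any power of $r$. Hence $W\le Cr^2$. Inserting this and Eq. (13) in Eq. (6) proves (ii).

For (iii), fix $r$. Let $D=1$ on $(\phi_M-w,\phi_M)$ and $D=r^2$ elsewhere, with $\phi_M$ determined by the Maxwell condition. As $w\to0$ we have $\phi_M\to\frac12$, $M\to r/4$ and $N\to r^3/4$. Thus $\kappa_A\to H$, and it suffices to show that $\limsup W\le r/2$.

In the homogeneous medium $D=r^2$, take the time-reversed decay of a nonnegative droplet with $\phi\ge\frac34$ on $|x|\le b+r$. The droplet can be chosen so that the action tends to $r/2$ as $b\to\infty$. Use the same $u(x,t)$ as a path in the banded medium. The residual changes only in a bounded space-time region, where $\phi$ shifts by $O(w)$.

The terms $\phi_t$ and $\theta$ change only where $u$ is within $O(w)$ of its threshold value. That set shrinks to a null set, because on a level set of positive measure $\phi_t=u_{xx}=0$ would contradict $f\ne0$. By dominated convergence the two actions agree as $w\to0$.

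Finally, apply Eq. (10) with $m_0=\frac18$ and $K(\psi_0)=K(\phi_M)(1-z/r)_+^2$. Here $j_0$ and $\rho$ are bounded independently of $b$ and $w$. Letting $w\to0$ and then $b\to\infty$ proves (iii).

For (iv), the step has $D=r^2$ below the threshold and $D=1$ above it. Direct integration gives

$$\phi_M=\frac1{1+r},\qquad K(1)=r,\qquad N=rM=\frac{r^2}{2(1+r)},$$

so $\kappa_B=1$. Equation (4) gives $W\ge2N$. Until the threshold is reached the medium is homogeneous, so also $W\ge{\cal F}/r^2\ge r\int|\phi\phi_x|\,dx\ge r\phi_M^2$. Hence

$$
G_B\le\tfrac14\min\left\{(1+1/r)^2,\ (1+r)^4\right\}\le\tfrac14\left(\tfrac{1+\sqrt5}{2}\right)^4<1.72 .
$$

In a long medium, then, the rising step gains less than 2.4 dB over the best homogeneous coupling. The profile (12) gains without bound *under the same kind of signal*, and no profile has a larger exponent. Its upper band magnifies shifts of the threshold and lowers the Maxwell point, which makes nucleation cheap. Its lower band gives the front a long shallow tail that collects a uniform signal while adding little noise.

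The same profile is optimal when media are compared at equal weak noise, where $\gamma\ln R\to-W$. In the original units, (i) and (ii) show that the least possible barrier is of order $D_-/\sqrt{D_+}$. The best homogeneous barrier is $\sqrt{D_-}/2$, larger by a factor of order $\sqrt H$.

A logarithmic gap remains between (i) and (ii), and the constants have not been optimized. The limits are taken at a fixed profile, so narrower bands require weaker signals and weaker noise. Our results do not settle the optimum for a short medium, such as the case $L=D_0=1$ plotted in Ref. [4], or at finite noise. Simulations or electronic arrays with a prescribed nonlinear conductance could test how much of the gain survives there.
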